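\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\con}{\operatorname{Cont}}
\newcommand{\ini}{\operatorname{ini}}
\newcommand{\fin}{\operatorname{fin}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\w}{\mathbf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\begin{document}

\title{Isoterms do not determine which finite monoids embed in finitely based finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite monoid is strongly non-finitely based if it lies in no variety generated by a finitely based finite semigroup. We exhibit four identities, and a finite monoid $K$ satisfying them, with the following property. Every finite aperiodic monoid $M$ that satisfies the identities embeds in a finitely based finite aperiodic monoid, and for every other finite aperiodic monoid $M$ the product $M\times K$ is strongly non-finitely based. This gives a polynomial-time characterization of the strongly non-finitely based finite aperiodic monoids whose varieties contain $K$.

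We also construct a strongly non-finitely based finite monoid satisfying $xtx\approx x^2tx\approx xtx^2$. It has the same isoterms as the finitely based Lee monoid $L_2^1$. So, in contrast with the inherent non-finite basis property, the strong one has no characterization in terms of isoterms.
\end{abstract}

\section{Introduction}

A semigroup is {\em finitely based} (FB) if its identities follow from finitely many of them, and {\em non-finitely based} (NFB) if they do not. We fix a countably infinite alphabet $\mathfrak A$ of {\em variables}. A word $\w u\in\mathfrak A^*$ is an {\em isoterm} for a monoid $M$ if $M$ satisfies no identity $\w u\approx\w v$ with $\w v\ne\w u$. We write $\var M$ for the variety generated by $M$. A monoid is FB as a monoid exactly when it is FB as a semigroup \cite{MV}, so we allow substitutions to erase variables.

The first finite NFB semigroups were found by P.~Perkins \cite{P}. Some finite semigroups pass the non-finite basis property to everything above them. A finite semigroup is {\em inherently non-finitely based} (INFB) if it belongs to no locally finite FB variety. It is {\em strongly non-finitely based} (SNFB) if it belongs to no variety generated by a finite FB semigroup. If $S\in\var S'$ then $S\times S'$ generates $\var S'$, so being SNFB means having no embedding in a finite FB semigroup.

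The first property is completely understood: by a theorem of M.~Sapir \cite{MS}, a finite semigroup is INFB if and only if all Zimin words are isoterms for it. Whether the second property is different was asked in \cite{MV} and settled by S.~Gusev, O.~Sapir and M.~Volkov. A variable is {\em linear} in a word if it occurs there exactly once. A word is {\em sparse} if any two occurrences of the same variable have a linear variable between them.

\begin{fact}[\cite{GSV}]\label{sparse}
If every sparse word is an isoterm for a finite monoid, then the monoid is SNFB.
\end{fact}

Fact \ref{sparse} applies to a $42$-element monoid of partial injections that is not INFB, to some much smaller monoids, and to monoids of triangular matrices \cite{GSV,HLV}. In view of M.~Sapir's theorem, it is natural to ask whether its converse holds, and if not, what the right condition is.

For the ordinary finite basis property, O.~Sapir \cite{OS} showed that isoterms are not enough. The Lee monoid $L_\ell^1$ is generated by two idempotents $a,b$ whose alternating product $abab\cdots$ of length $\ell$ is zero. The monoids $L_3^1$ and $L_5^1$ are NFB although their sets of isoterms are FB. Here a set of words $W$ is called FB if the Rees quotient $S^1(W)$ of $\mathfrak A^*$, whose nonzero elements are the subwords of words in $W$, is FB.

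We show that isoterms are not enough for the strong property either. Theorem \ref{gap} gives an SNFB monoid whose only isoterms are the words with no repeated variable. We then find the exact condition for all finite aperiodic monoids whose varieties contain one fixed monoid $K$ (Theorem \ref{main} and Corollary \ref{criterion}). The positive half of this result, an embedding theorem, does not require $K$. We do not obtain a full characterization for monoids whose varieties omit $K$, or for monoids with nontrivial subgroups.

The negative results rest on Lemma \ref{local}. It says that in a finite FB monoid, a transformation which is allowed because many variables are repeated far away must break into steps, each of which needs only boundedly many repeated variables. Section \ref{sec:type} combines this with the method of words of the same type from \cite{OS}, applied to words with growing alphabets in the spirit of \cite{SV,GSV}. The FB monoids are constructed in Section \ref{sec:F}.

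\section{A criterion for a monoid to be strongly non-finitely based}

We write $\con(\w u)$ for the set of variables of $\w u$, and $\w u(A)$ for the result of deleting all variables outside $A$. The words $\ini(\w u)$ and $\fin(\w u)$ are obtained by keeping only the first, respectively the last, occurrence of each variable. Following \cite{OS}, an {\em island} is a maximal subword that is a power of one variable, and the {\em height} of a word in two variables is its number of islands. Two words have the {\em same type} if they differ only in the lengths of their islands. In a finite monoid, $a^\omega$ is the idempotent power of $a$.

Put $\w P=(xz)^\omega(zy)^\omega$ and consider the identities
\begin{align}
(xyz)^\omega\, y\,(xyz)^\omega&\approx(xyz)^\omega,\label{e1}\\
x^\omega s\,x\,t\,x^\omega&\approx x^\omega s\,x^2\,t\,x^\omega,\label{e2}\\
(xy)^\omega s\,\w P\,t\,x^\omega&\approx(xy)^\omega s\,\w P^2\,t\,x^\omega,\label{e3}\\
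y^\omega s\,\w P\,t\,(xy)^\omega&\approx y^\omega s\,\w P^2\,t\,(xy)^\omega.\label{e4}
\end{align}
Let $\Lambda$ be the regular language of all words $\w u\,d\,\w v$ over $\{a,b,c,d\}$ such that $\w v$ does not contain $d$ and
\[\w u(a,b,c)\in\{a,b,c\}^*\,ab\,\{b,c\}^*.\]
Let $K$ be the direct product of the syntactic monoid of $\Lambda$ and its dual.

\begin{theorem}\label{main}
Let $M$ be a finite aperiodic monoid.

(i) If $M$ satisfies \eqref{e1}--\eqref{e4}, then $M$ embeds in a finite FB aperiodic monoid.

(ii) If $M$ violates one of \eqref{e1}--\eqref{e4}, then $M\times K$ is SNFB.
\end{theorem}

Part (ii) is proved in Section \ref{sec:proof} and Part (i) in Section \ref{sec:F}. Note that Part (ii) excludes all finite FB semigroups, including those with nontrivial subgroups.

Consider the following property of a monoid.

\medskip
$\bullet$ (R) The two sides of every identity have the same content and the same linear variables, in the same order. If $s$ and $t$ are linear, then the subwords $\w u$, $\w v$ lying between $s$ and $t$ on the two sides satisfy $\ini(\w u)=\ini(\w v)$ and $\fin(\w u)=\fin(\w v)$.
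\medskip

Since an identity can be multiplied by new variables, Property (R) also applies to prefixes and suffixes cut off by a linear variable.

\begin{lemma}\label{K}
The monoid $K$ is aperiodic and satisfies \eqref{e1}--\eqref{e4} and Property (R). Every identity of $K$ has the following two properties.

(K1) For each variable $z$ in it, the prefixes of the two sides preceding the last $z$ have the same $\fin$ after $z$ is deleted.

(K2) Let $\w u,\w v$ be as in Property (R) and $x\in\con(\w u)$. The parts of $\w u$ and $\w v$ following the last $x$ have the same $\ini$. The parts preceding the first $x$ have the same $\fin$.
\end{lemma}

\begin{proof}
In each substitution below, the variables not mentioned are erased, and we compare membership of the two sides in $\Lambda$.

The substitution $x\mapsto abd$ detects whether $x$ occurs. The substitution $x\mapsto da$, followed by left multiplication by $ab$, detects whether $x$ is linear. Now let $z\mapsto d$ and consider the prefix preceding the last $z$. Sending $y$ to $b$ and multiplying on the left by $a$ detects whether $y$ occurs in this prefix. Sending in addition $x$ to $a$ detects whether some $y$ follows all occurrences of $x$ there. This gives (K1). The substitution $x\mapsto a$, $y\mapsto b$, $y'\mapsto c$ detects which of $y,y'$ comes first after the last $x$ of the prefix. Taking $z=t$ and using duality, we get (R) and (K2).

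Membership in $\Lambda$ does not change when we square a subword all of whose letters occur again further to the right. Hence $K$ satisfies $x^2\approx x^3$. It also satisfies $\w{pfq}\approx\w{pf'q}$ whenever $\w f\approx\w f'$ holds in all bands and $\con(\w f)\subseteq\con(\w p)\cap\con(\w q)$. With $\omega=3$, each of \eqref{e1}--\eqref{e4} has this form.
\end{proof}

Theorem \ref{main} immediately implies the following.

\begin{cor}\label{criterion}
Let $M$ be a finite aperiodic monoid with $K\in\var M$. The following are equivalent:

(i) $M$ is not SNFB;

(ii) $M$ embeds in a finite FB aperiodic monoid;

(iii) $M$ satisfies \eqref{e1}--\eqref{e4}.

\noindent Condition (iii) can be checked in time polynomial in $|M|$.
\end{cor}

Since $K$ itself satisfies \eqref{e1}--\eqref{e4}, the embedding theorem is also best possible in the following sense.

\begin{cor}
The identities \eqref{e1}--\eqref{e4} define a pseudovariety that is maximal among the pseudovarieties of aperiodic monoids with no SNFB member.
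\end{cor}

This pseudovariety contains all finite band monoids, all Lee monoids and all finite monoids $S^1(W)$, and therefore all their finite products. For bands this is clear. In the other two cases, both sides of each identity vanish unless those of $x,y,z$ that occur take values in $\{1,a\}$ for a single idempotent $a$.

\section{Identities of finitely based monoids that satisfy Property (R)}\label{sec:R}

We start with a standard reduction to monoids.

\begin{fact}\label{monoid}
If a finite monoid $M$ is not SNFB, then $M\in\var N$ for some finite FB monoid $N$.
\end{fact}

\begin{proof}
Let $M\in\var S$ with $S$ a finite FB semigroup. The monoids in $\var S$ form a locally finite FB monoid variety. A finite member of it is an image of a subsemigroup $S'$ of a finite power of $S$. It is then also an image of $fS'f$, where $f$ is an idempotent preimage of $1$. So this variety is generated by the product $N$ of the monoids $eSe$ over all idempotents $e\in S$.
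\end{proof}

An element $a$ of a monoid $N$ is a {\em factor} of $b$ if $b\in NaN$. A finite monoid belongs to the class $\mathbf{DS}$ if the factors of each idempotent form a submonoid. Every finite monoid whose variety omits the six-element Brandt monoid is in $\mathbf{DS}$ \cite[Section 8.1]{A}. The Brandt monoid is INFB \cite{MS}, so every finite monoid in the variety of a finite FB monoid is in $\mathbf{DS}$. We write $H_e$ for the group of units of $eNe$.

\begin{fact}\label{DS}
Let $N\in\mathbf{DS}$.

(i) If $h$ is a product of factors of an idempotent $e$, then $ehe\in H_e$.

(ii) Let $\w p$ be a product of $|N|$ words, each containing all variables of a set $A$. Under any evaluation in $N$, the value of every word over $A$ is a factor of the value of $\w p$.
\end{fact}

\begin{proof}
(i) The element $ehe$ of the finite monoid $eNe$ is a factor of $e$, so it is a unit.

(ii) Two of the $|N|+1$ partial products, counting the empty one, have the same value $p$. So $p=pq=pq^\omega$, where $q$ is the value of a word containing all of $A$. The value of every word over $A$ is a factor of $q^\omega$.
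\end{proof}

{\em In the rest of this section and in Section \ref{sec:type}, $N$ is a finite FB monoid with Property (R).} Fix $m\ge\max(2,|N|)$ such that $a^m=a^\omega$ for all $a\in N$. Since $N$ is FB, there is a number $\delta\ge2$ such that every identity of $N$ can be derived by {\em steps} $\Theta(\w f)\to\Theta(\w g)$ of the following kind: $\Theta:\mathfrak A\to\mathfrak A^*$ is a substitution, and $\w f\approx\w g$ is an identity of $N$ in at most $\delta$ variables whose sides begin with a common linear variable and end with another one.

\begin{lemma}\label{sigma}
The monoid $N$ satisfies $x^msxtx^m\approx x^msx^{m+1}tx^m$.
\end{lemma}

\begin{proof}
By Fact \ref{sparse}, $N$ satisfies a nontrivial identity with a sparse left side. We may assume that both sides begin and end with linear variables. By Property (R), the sides differ between two consecutive linear variables $s,t$, and some variable $x$ occurs there once on the left side and $r\ge2$ times on the right side. Delete all variables except $x,s,t$ and multiply by suitable powers of $x$. We obtain
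\[x^msxtx^m\approx x^{m+i}sx^rtx^{m+j}\]
for some $i,j\ge0$. Applying this identity $m$ times gives the result.
\end{proof}

Let $\widehat{\w u}$ be obtained from $\w u$ by replacing each variable $x$ by $x^m$. For a finite set $A=\{x_1,\dots,x_r\}$, listed in a fixed order of $\mathfrak A$, put $\w e_A=(x_1^m\cdots x_r^m)^m$. We write
\[\w u\sim_{A,C}\w v\quad\text{if}\quad N\models\w e_A\,s\,\widehat{\w u}\,t\,\w e_C\approx\w e_A\,s\,\widehat{\w v}\,t\,\w e_C,\]
where $s,t$ are new variables. This relation is a congruence that identifies words of the same type, and identifies $\w u^m$ with $\w u^{2m}$. By Fact \ref{DS}(ii), a relation $\w u\sim_{A,C}\w v$ survives each of the following operations:
\begin{itemize}
\item enlarging $A$ or $C$;
\item renaming variables, or deleting a variable from $\w u,\w v,A,C$;
\item replacing $x$ by $(x_1\cdots x_n)^m$ in $\w u,\w v$ and by $x_1,\dots,x_n$ in $A,C$.
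\end{itemize}
Lemma \ref{sigma} and Fact \ref{DS}(ii) also give
\begin{equation}\label{power}
\w u\sim_{A,A}\w u^{m+1}\quad\text{for all }\w u\in A^*.
\end{equation}

\begin{lemma}\label{local}
If $\w u\sim_{A,C}\w v$, then there is a chain $\w u=\w w_0,\w w_1,\dots,\w w_r=\w v$ such that $\w w_{i-1}\sim_{A\cap Y_i,\,C\cap Y_i}\w w_i$ for some sets $Y_i$ with $|Y_i|\le\delta$.
\end{lemma}

\begin{proof}
Obtain $\w p$ from $\w e_A$ and $\w q$ from $\w e_C$ by inserting a new linear variable between every two consecutive subwords $x^m$. By Fact \ref{DS}(ii), $N$ satisfies $\w ps\widehat{\w u}t\w q\approx\w ps\widehat{\w v}t\w q$. Take a derivation of this identity. By Property (R), each word in it has the form $\w p's\w wt\w q'$, where $\w p',\w q'$ have the same types as $\w p,\w q$, and where $s$, $t$ and the inserted variables are linear. Consider one step
\[\Theta(\w f)=\w p's\w wt\w q'\ \longrightarrow\ \w p''s\w w't\w q''=\Theta(\w g).\]

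The image of a non-linear variable of $\w f$ contains no linear variable of these words. So if an occurrence of this image meets $\w p',\w q',\w p''$ or $\w q''$, then the image is a power of a single variable. Let $Y$ be the set of variables that arise in this way. Then $|Y|\le\delta$.

The words $\w f$ and $\w g$ have the same linear variables in the same order, and $s,t$ lie in images of linear variables. Hence a position in the image of a linear variable falls outside $s\w wt$ in $\Theta(\w f)$ exactly when it falls outside $s\w w't$ in $\Theta(\w g)$. Change $\Theta$ by erasing all such positions except those that carry a variable from $Y$. The new substitution turns $\w f\approx\w g$ into
\[\w p'(Y)\,s\w wt\,\w q'(Y)\approx\w p''(Y)\,s\w w't\,\w q''(Y).\]
Raising all variables other than $s,t$ to the power $m$ yields $\w w\sim_{A\cap Y,C\cap Y}\w w'$.
\end{proof}

\section{Words of the same type}\label{sec:type}

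The next observation removes unwanted group elements.

\begin{fact}\label{group}
Let $e\in N$ be an idempotent, $g,g'\in H_e$, $a,b\in N$, $r\ge2$, and let $I$ be an ideal. If $gbac=g'ba^rc$ for all $c\in I$, then $ebac=eba^{m+1}c$ for all $c\in I$.
\end{fact}

\begin{proof}
With $h=g^{-1}g'$ we have $ebac=h\cdot eba(a^{r-1}c)$. Apply this equality $m$ times.
\end{proof}

Consider the following property of $N$.

\medskip
$\bullet$ (H) $xz\sim_{\{x,z\},\{x\}}(xz)^{m+1}$.

\begin{lemma}\label{barrier}
Suppose that $\w u\,y\,xz\sim_{\{x\},\{x\}}\w u'\,y\,(xz)^r$ for some $r\ge2$ and some $\w u,\w u'\in\{x,y,z\}^*$. Then $N$ satisfies Property (H).
\end{lemma}

\begin{proof}
Evaluate $x,z$ at idempotents, denoted by the same letters, and $y$ at an idempotent $e$ of which both are factors. Put $s=1$ in the given identity and multiply it on the left by $e$. Facts \ref{DS}(i) and \ref{group} give
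\begin{equation}\label{absorb}
e\,xz\,c=e\,(xz)^{m+1}c\quad\text{for all }c\in NxN.
\end{equation}

Let $\w G_0=xz$. Form $\w G_i$ by listing the variables of $\w G_{i-1}$ once each and inserting $\delta$ new variables after each of them, all distinct. Put $\w S_i=\w G_i\cdots\w G_1$ and $\w G=\w S_{m+1}$.

Under any evaluation, some $\w S_i$ and $\w S_j$ with $1\le i<j\le m+1$ have the same value $a$. Then $a=q^ma$, where $q$ is the value of $\w G_j\cdots\w G_{i+1}$. This word contains every variable of $\w S_i$, so $a^m$ is a factor of $q^m$ and hence of $a$. Thus $a=a^{m+1}$. The idempotent $e=a^m$ is therefore a right identity for the value of $\w G$, and the values of $x,z$ are factors of $e$. By \eqref{absorb},
\begin{equation}\label{long}
N\models\widehat{\w G}\,x^mz^m\,t\,x^m\approx\widehat{\w G}\,(x^mz^m)^{m+1}\,t\,x^m.
\end{equation}

Assume that (H) fails. We show that no step of a derivation starting from the left side of \eqref{long} changes the type. This is a contradiction, because the two sides have different types.

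Let $\w U$ have the same type as $\w Gxztx$, with $t$ linear. Apart from the pairs $xz$, $zt$, $tx$ at the end, any two neighbouring islands include an island of a variable in the word $\w G_i$ where that variable is new. This gives the following.
\begin{itemize}
\item[(a)] For distinct variables $p,q$, the word $pq$ occurs in $\w U$ at most once.
\item[(b)] Between two islands of one variable there is $t$, or there are at least $\delta$ other variables.
\item[(c)] Of any two neighbouring islands, at least one is the last island of its variable.
\end{itemize}
Properties (a) and (b) play the role of (P1) and (P2) in \cite{OS}.

Consider a step $\w U=\Theta(\w f)\to\Theta(\w g)$. Call a variable of $\w f$ a {\em separator} if it is the first or the last variable of $\w f$, or if its image contains $t$ or two distinct variables. By (a), separators are linear, so they occur in $\w g$ once each and in the same order. Let $\w f_0$ and $\w g_0$ be the subwords of $\w f$ and $\w g$ between two consecutive separators $t_1,t_2$. It suffices to show that $\Theta(\w f_0)$ and $\Theta(\w g_0)$ have the same type.

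These two words have the same content, of size at most $\delta$, and do not contain $t$. By (b), each variable forms at most one island in $\Theta(\w f_0)$. So we need only show that, if an island of $p$ is immediately followed by an island of $q$ in $\Theta(\w f_0)$, then every $p$ precedes every $q$ in $\Theta(\w g_0)$. By Property (R), the restriction of $\Theta(\w g_0)$ to $p,q$ has the type of $(pq)^j$ for some $j\ge1$. Suppose that $j\ge2$.

Take idempotents $a,b\in N$. Send to $a$ each non-separator whose image is a positive power of $p$, and to $b$ each non-separator whose image is a positive power of $q$. Leave $t_1,t_2$ arbitrary and send all other variables to $1$. By (c), at most one of $a,b$ is used to the right of $t_2$ in $\w f$, and the same one is used there in $\w g$. We get
\[\alpha\,t_1\,ab\,t_2\,\beta=\alpha'\,t_1\,(ab)^j\,t_2\,\beta\quad\text{for all }t_1,t_2\in N,\]
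where $\alpha,\alpha'$ lie in the submonoid generated by $a,b$ and $\beta\in\{1,a,b\}$. In each case $t_2\beta$ can be replaced by any $c\in NaN$: for $\beta=b$, put $t_2=1$ and multiply on the right by $c$. Now put $e=(ab)^m$, multiply on the left by $e$, and replace $t_1$ by $et_1$. Facts \ref{DS}(i) and \ref{group} give $et_1abc=et_1(ab)^{m+1}c$. Since $a,b$ were arbitrary, this is Property (H). Hence $j=1$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}(ii)}\label{sec:proof}

Let $N$ be a finite FB monoid with $K\in\var N$. By Lemma \ref{K}, the preceding two sections apply to $N$, and its identities have Properties (K1) and (K2). In particular, (R) and (K2) apply to any two words related by some $\sim_{A,C}$.

\begin{lemma}\label{cross}
Let $A,C\subseteq\{x,y\}$ and $xy\sim_{A,C}(xy)^{m+1}$. Then $(xz)^m(zy)^m\sim_{A,C}\w g$ for some word $\w g$ in which a $y$ precedes an $x$.
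\end{lemma}

\begin{proof}
Replace $x$ by $(x_1\cdots x_n)^m$ with $n=\delta+2$ and apply Lemma \ref{local}. Let $\w w'$ be the first word of the chain in which a $y$ precedes an $x_1$. Let $\w w$ be the previous word and $Y$ the set belonging to this link of the chain. By (K2), the part of $\w w$ after the last $x_1$ has $\ini$ equal to $x_2\cdots x_ny$.

Choose $x_i\notin Y$ with $i>1$. Delete all variables except $x_1,x_i,y$, and rename $x_1,x_i$ as $x,z$. The resulting words are related by $\sim_{A,C}$. The one obtained from $\w w$ has the type of $(xz)^j(zy)^l$ with $j,l\ge1$. It remains to multiply on the left by a power of $xz$ and on the right by a power of $zy$.
\end{proof}

\begin{lemma}\label{H}
The monoid $N$ satisfies Property (H) and its dual, $zy\sim_{\{y\},\{z,y\}}(zy)^{m+1}$.
\end{lemma}

\begin{proof}
The assumptions on $N$ are self-dual, so it suffices to prove (H). Suppose that it fails. By \eqref{power}, Lemma \ref{cross} applies with $A=C=\{x,y\}$. In its conclusion replace $x$ by $(x_1\cdots x_n)^m$ with $n=\delta+3$, and apply Lemma \ref{local}. The chain starts with $((x_1\cdots x_n)^mz)^m(zy)^m$. Every word in it has $\fin$ equal to $x_1\cdots x_nzy$, and its part after the last $x_i$ has $\ini$ equal to $x_{i+1}\cdots x_nzy$. We show by induction that in every word of the chain
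\begin{itemize}
\item[(a)] no $y$ precedes the last $x_n$;
\item[(b)] no $z$ lies between the last $x_1$ and the last $x_n$.
\end{itemize}
This is a contradiction, because the final word violates (a).

The first word satisfies (a) and (b). Suppose that $\w w$ does, let $\w w'$ be the next word, and let $Y$ be the corresponding set. Choose $x_i\notin Y$ with $1<i<n$. In the identity of $N$ that relates $\w w$ and $\w w'$, the variable $x_i$ does not occur to the right of $t$. On the side containing $\w w$, in the prefix preceding the last $x_i$, the variable $s$ follows every $y$ and the last $x_1$ follows every $z$. By (K1) the same holds on the other side. So in $\w w'$ no $y$ precedes the last $x_i$, and no $z$ lies between the last $x_1$ and the last $x_i$.

The restrictions of $\w w$ and $\w w'$ to $\{x_i,x_n,z\}$ are related by $\sim_{\{x_n\},\{x_n\}}$. Their parts after the last $x_i$ have the types of $x_nz$ and of $(x_nz)^r$ for some $r\ge1$. Lemma \ref{barrier} forces $r=1$, so $\w w'$ satisfies (b). After the last $x_i$, the first $z$ precedes the first $y$. Hence $\w w'$ satisfies (a) too.
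\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $M\times K$ is not SNFB. By Fact \ref{monoid}, $M$ and $K$ lie in $\var N$ for a finite FB monoid $N$. Since $M\in\mathbf{DS}$ is aperiodic, Fact \ref{DS}(i) gives \eqref{e1} and Lemma \ref{sigma} gives \eqref{e2}.

For $\w u,\w v\in\{x,y,z\}^*$ write $\w u\simeq\w v$ if $M$ satisfies
\[(xy)^\omega s(xz)^\omega t_1\,\w u\,t_2(zy)^\omega tx^\omega\approx(xy)^\omega s(xz)^\omega t_1\,\w v\,t_2(zy)^\omega tx^\omega.\]
The quotient by this congruence lies in $\var M$. By \eqref{e2} and Fact \ref{DS}(ii), the variables $x,y,z$ are idempotent in it. By Lemma \ref{H}, so are $xz$ and $zy$. Hence $xzy\simeq(xz)^m(zy)^m$.

Property (H) allows us to use Lemma \ref{cross} with $A=\{x,y\}$ and $C=\{x\}$. We get $xzy\simeq\w g$, where the first $y$ of $\w g$ precedes the last $x$. By (R) and (K2), the part of $\w g$ before the first $y$ has the type of a positive power of $xz$, and the part after the last $x$ has the type of a positive power of $zy$. Therefore $xzy\simeq xzy\,\w w\,xzy$ for some $\w w$.

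So the class $p$ of $xzy$ satisfies $p=pwp$ for some $w$. The idempotent $e=pw$ satisfies $ep=p$, and $epe=e$ by \eqref{e1}. Thus $p^2=epep=ep=p$. This means that $\w P\simeq\w P^2$, and putting $t_1=t_2=1$ gives \eqref{e3}. The identity \eqref{e4} follows by duality.
\end{proof}

\section{A strongly non-finitely based monoid whose set of isoterms is FB}

Let $T$ be the syntactic monoid of the following language over the six letters $a,b,c,d,\langle,\rangle$:
\[\Lambda'=\{a,b,c\}^*\,\langle\,\{a,c,d\}^*a\,\{c,d\}^*\{cd,dc\}\{c,d\}^*\,b\{b,c,d\}^*\,\rangle\,\{a,b,c\}^*.\]
Thus $d$ occurs only inside the brackets. Inside the brackets every $a$ precedes every $b$, and both $c$ and $d$ occur between the last $a$ and the first $b$.

\begin{theorem}\label{gap}
The finite monoid $T$ satisfies $xtx\approx x^2tx\approx xtx^2$ and is SNFB. Its isoterms are exactly the words with no repeated variable.
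\end{theorem}

\begin{proof}
Suppose that a word contains two disjoint copies of $\w u$ and that one of them is squared. If $\w u$ contains a bracket, neither word is in $\Lambda'$. Otherwise, membership can change only if the squared copy lies inside the brackets and contains both $a$ and $b$. Then the new word is not in $\Lambda'$. If the old word were in $\Lambda'$, then $\w u$ would contain $d$, both copies would lie inside the brackets, and a $b$ would precede an $a$ there. So membership never changes, which proves the identities.

Next we check Property (R), again erasing the variables not mentioned. Sending one variable to $\langle$ and placing the result in a suitable context detects whether that variable is absent or linear. The substitution $s\mapsto\langle acdb$, $t\mapsto\rangle$ detects the order of linear variables $s,t$. The substitution $s\mapsto\langle ad$, $t\mapsto b\rangle$, $x\mapsto c$ detects whether $x$ occurs between $s$ and $t$. Adding $y\mapsto b$ detects which of $x,y$ occurs there first. The order of last occurrences is detected symmetrically. So $T$ satisfies (R), and the description of its isoterms follows.

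Suppose that $T\in\var N$ for a finite FB monoid $N$. Then $N$ satisfies (R), and Section \ref{sec:R} applies. Let $n=\delta+3$. By \eqref{power} and Lemma \ref{local} there is a chain from $x_1\cdots x_n$ to $(x_1\cdots x_n)^{m+1}$. Call a word {\em good} if every $x_1$ precedes every $x_n$ and all of $x_2,\dots,x_{n-1}$ occur between the last $x_1$ and the first $x_n$. The first word of the chain is good and the last is not.

Let $\w w$ be a good word of the chain, $\w w'$ the next word and $Y$ the corresponding set. Choose $x_i\notin Y$ with $1<i<n$, and take any $j\notin\{1,i,n\}$. To the identity that relates $\w w$ and $\w w'$ apply
\[x_1\mapsto a,\quad x_n\mapsto b,\quad x_j\mapsto c,\quad x_i\mapsto d,\quad s\mapsto\langle,\quad t\mapsto\rangle.\]
Since $x_i\notin Y$, the side containing $\w w$ is mapped into $\Lambda'$. Hence so is the other side. As $j$ was arbitrary, $\w w'$ is good. This contradiction and Fact \ref{monoid} show that $T$ is SNFB.
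\end{proof}

The monoid $L_2^1$ is FB \cite{E}. Its isoterms are also the words with no repeated variable, and this set of words is FB \cite[Section 6]{OS}.

\begin{cor}
There are two finite aperiodic monoids with the same FB set of isoterms, one of which is FB while the other is SNFB. In particular, the converse of Fact \ref{sparse} is false.
\end{cor}

\begin{question}
Is it decidable whether an arbitrary finite aperiodic monoid is SNFB?
\end{question}

By Theorem \ref{main}, only the monoids that violate one of \eqref{e1}--\eqref{e4} and whose varieties omit $K$ remain to be considered.

\section{The monoids $F(k,B)$ and the proof of Theorem \ref{main}(i)}\label{sec:F}

Fix $k\ge2$ and a finite band monoid $B$ whose identities preserve $\ini$ and $\fin$. Write $\w u=_B\w v$ if $B\models\w u\approx\w v$. Recall that every band satisfies $\w{uvu}\approx\w u$ when $\con(\w v)\subseteq\con(\w u)$.

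Distinct variables $x,y$ are {\em linked} in $\w u$ if $\w u(x,y)$ has height at least $k$. Let $\Gamma(\w u)$ be the graph of linked pairs. Given a graph $\Gamma$, the displayed subword $\w f$ of $\w{pfq}$ is {\em $\Gamma$-free} if its variables are pairwise adjacent in $\Gamma$ and each of them occurs at least $k$ times in $\w p$ and at least $k$ times in $\w q$. A {\em $\Gamma$-move} replaces a $\Gamma$-free subword $\w f$ by a word $\w f'=_B\w f$.

Write $\w u\equiv\w v$ if a sequence of $\Gamma$-moves leads from $\w u$ to $\w v$, where $\Gamma=\Gamma(\w u)\cap\Gamma(\w v)$. If the sequence has length one, we call $\w u\to\w v$ a {\em simple move}.

When $x,y$ are not adjacent in $\Gamma$, a $\Gamma$-move preserves the type of the restriction to $x,y$. So $\w u\equiv\w v$ implies $\Gamma(\w u)=\Gamma(\w v)$, and $\equiv$ is a congruence. It is fully invariant. Indeed, let $\w f$ be a subword replaced on the way from $\w u$ to $\w v$, and let $\Theta$ be a substitution. Two variables of $\Theta(\w f)$ come either from linked variables or from one variable that occurs at least $k$ times in both $\w u$ and $\w v$. In both cases they are linked in $\Theta(\w u)$ and in $\Theta(\w v)$.

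Let $F(k,B)$ be the quotient by $\equiv$ of the free monoid on $4|B|+4$ variables.

\begin{lemma}\label{finite}
The monoid $F(k,B)$ is finite and aperiodic, and it satisfies $\w u\approx\w v$ if and only if $\w u\equiv\w v$. Any two such words are connected by simple moves.
\end{lemma}

\begin{proof}
We describe complete invariants of $\equiv$. For a nonempty word $\w u$ and $\Gamma=\Gamma(\w u)$, the following occurrences of subwords are called {\em walls}:
\begin{itemize}
\item the $i$th occurrence of a variable $x$ from the left or from the right, where $i\le k$;
\item for non-adjacent $x\ne y$, the subword that runs from the last position of the $i$th island of $\w u(x,y)$ to the first position of the next island.
\end{itemize}
We identify walls in different words by the data in these descriptions, which involve at most two variables. A subword is $\Gamma$-free exactly when it contains no wall. A wall $\kappa$ has a left end and a right end, which coincide for walls of the first kind. Let $C_\kappa$ be the content of its {\em interior}, the part strictly between the ends.

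The {\em frame} of $\w u$ consists of $\Gamma$, the list of walls with the variables at their ends, the sets $C_\kappa$, the relative order of the left ends, and the relative order of the right ends. Coincidences of ends are recorded in these two orders.

Suppose that each end of $\kappa$ strictly precedes the corresponding end of a wall $\lambda$. Write $\w u=\w{pmq}$, where $\w p$ stops at the left end of $\kappa$ and $\w q$ starts at the right end of $\lambda$, these ends included. Put
\[\w u[\kappa,\lambda]=\w p(C_\kappa)\,\w m\,\w q(C_\lambda).\]
We claim that $\w u\equiv\w v$ if and only if the frames agree and $\w u[\kappa,\lambda]=_B\w v[\kappa,\lambda]$ for all such $\kappa,\lambda$.

\smallskip
{\bf Invariance.} Keep $\Gamma$ fixed and consider a $\Gamma$-move $\w f\to\w f'$. Ends of walls that lie outside $\w f$ stay in place. A left end inside $\w f$ is the last occurrence of its variable in $\w f$, and it passes to the last occurrence in $\w f'$. Right ends behave dually. Since $\w f$ and $\w f'$ have the same $\ini$ and $\fin$, the frame is preserved.

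The subword $\w f$ contains neither $\kappa$ nor $\lambda$. So it lies before the right end of $\kappa$, or after the left end of $\lambda$, or inside $\w m$. Its contribution to $\w u[\kappa,\lambda]$ is then $\w f(C_\kappa)$, $\w f(C_\lambda)$ or $\w f$, respectively. The move replaces this contribution by a $B$-equal word and changes nothing else.

\smallskip
{\bf Completeness.} Let $\kappa_0,\dots,\kappa_r$ be the distinct inclusion-minimal walls from left to right. They are determined by the frame, and $\kappa_0$ and $\kappa_r$ are the first and the last position of $\w u$. Let $\w g_j$ be the interior of $\kappa_j$. Let $\w s_j$ be the variable at $\kappa_j$ if this wall is of the first kind, and the empty word otherwise. Write $\w u_j=\w u[\kappa_{j-1},\kappa_j]=\w l_j\w m_j\w r_j$, as in the definition.

The subword $\w m_j$ is $\Gamma$-free, begins with $\w g_{j-1}$ and ends with $\w g_j$. So $\con(\w u_j)=\con(\w m_j)$. For $j=1,\dots,r-1$ in turn, replace the suffix $\w g_j$ of $\w m_j$ by $\w g_j\w r_j\w l_{j+1}\w g_j$, and regard the second copy of $\w g_j$ as the beginning of $\w m_{j+1}$. We have $\con(\w r_j\w l_{j+1})\subseteq\con(\w g_j)$, and inserting variables destroys no links. So these are simple moves. They lead to
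\[\w s_0\w u_1\w s_1\cdots\w u_r\w s_r.\]
Every variable of $\w u_j$ occurs at least $k$ times in $\w s_0\cdots\w s_{j-1}$ and in $\w s_j\cdots\w s_r$. So further simple moves lead to $\w s_0\w u_1^k\w s_1\cdots\w u_r^k\w s_r$.

If $\w v$ has the same invariants, treat it in the same way. Then replace $\w u_j^k$ by $\w v_j^k$ for one $j$ at a time. These moves are simple, because the $k$th powers supply the required links. This proves the claim and the last statement of the lemma.

\smallskip
{\bf Finite generation.} Over a finite alphabet there are finitely many frames and finitely many classes of $=_B$. So $F(k,B)$ is finite. It is aperiodic because $x^{2k+1}\equiv x^{2k+2}$.

Let $\w u\not\equiv\w v$. We find a map $\pi$ of variables to at most $4|B|+4$ variables with $\pi(\w u)\not\equiv\pi(\w v)$. If the frames differ, some difference involves at most four variables. Keep these and send all others to one new variable. The same difference remains.

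Otherwise some evaluation $\phi$ in $B$ separates $\w u[\kappa,\lambda]$ from $\w v[\kappa,\lambda]$. Keep the at most four variables that define $\kappa$ and $\lambda$. Identify two other variables when they have the same value under $\phi$ and belong to the same sets among $C_\kappa,C_\lambda$. Then $\pi(\w u)[\kappa,\lambda]=\pi(\w u[\kappa,\lambda])$, and likewise for $\w v$. Since $\phi$ factors through $\pi$, these words are still not $B$-equal.
\end{proof}

Consider the following identities, in which $\w p,\w q,\w w$ are arbitrary words.
\begin{itemize}
\item[(S1)] $(xyz)^ny(xyz)^n\approx(xyz)^n$, where $n=2k+1$.
\item[(S2)] $\w px\w q\approx\w px^2\w q$, where $x$ occurs at least $k$ times in each of $\w p,\w q$.
\item[(S3)] $\w p(x\w w)^{k+1}(\w wy)^{k+1}\w q\approx\w p\bigl((x\w w)^{k+1}(\w wy)^{k+1}\bigr)^2\w q$, where each of $x,y$ occurs at least $k$ times in each of $\w p,\w q$, and $x,y$ are linked in $\w pxy\w q$.
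\end{itemize}
Each of them is a substitution instance of a simple move whose number of variables is bounded in terms of $k$. For (S2) and (S3), keep in $\w p,\w q$ at most $5k$ occurrences of $x,y$ that witness the hypotheses. Replace the remaining stretches of $\w p,\w q$ by distinct new variables, and $\w w$ by a new variable $z$. In (S3), the move takes place between the first $(xz)^k$ and the last $(zy)^k$.

\begin{lemma}\label{square}
The identities (S1)--(S3) imply $\w{pfq}\approx\w p\w f^2\w q$ whenever $\w f$ is $\Gamma(\w{pfq})$-free.
\end{lemma}

\begin{proof}
In a monoid satisfying (S1) we have $eae=e$ for each factor $a$ of an idempotent $e$. If $eae=ebe=e$, then $b$ is a factor of the idempotent $ea$. So $ea\,b\,ea=ea$, and multiplying by $e$ gives $eabe=e$. Hence (S1) implies $\w h^n\w v\w h^n\approx\w h^n$ whenever $\con(\w v)\subseteq\con(\w h)$.

We use induction on $|\con(\w f)|$. Note that a free subword stays free when variables are inserted outside it. If $\w f$ is a variable, apply (S2). Suppose that $\w f=x\w wy$ with $x\ne y$ and $x,y\notin\con(\w w)$. The induction hypothesis for $\w w$, $x\w w$ and $\w wy$ lets us replace $\w f$ by $(x\w w)^{k+1}(\w wy)^{k+1}$, both in $\w{pfq}$ and twice in $\w p\w f^2\w q$. Now apply (S3).

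In general, write $\w f=\w f_1\w h\w f_2$, where $\w h$ is a shortest subword with $\con(\w h)=\con(\w f)$. Then $\w h$ has one of the two forms just treated, so
\[\w{pfq}\approx\w p\w f_1\w h^n\w f_2\w q\approx\w p\w f_1\w h^n\w f_2\w f_1\w h^n\w f_2\w q\approx\w p\w f^2\w q.\qedhere\]
\end{proof}

Call a simple move $\w{pfq}\to\w{pf'q}$ {\em anchored} if the variables of $\w f$ are pairwise linked already in $\w{pq}$.

\begin{cor}\label{anchored}
The identities (S1)--(S3) and the anchored moves form a basis of identities for $F(k,B)$.
\end{cor}

\begin{proof}
By Lemma \ref{finite}, it suffices to derive a simple move $\w{pfq}\to\w{pf'q}$. Lemma \ref{square} reduces it to the two anchored moves
\[\w p\w f^k\w f^k\w q\to\w p(\w f')^k\w f^k\w q\to\w p(\w f')^k(\w f')^k\w q.\qedhere\]
\end{proof}

\begin{lemma}\label{FB}
The monoid $F(k,B)$ is FB.
\end{lemma}

\begin{proof}
Every band is FB \cite{Bi,Fe,Ge}. So there is a number $b$ such that every identity of $B$ can be derived by steps $\Theta(\w g)\to\Theta(\w g')$, where $\w g=_B\w g'$ involves at most $b$ variables.

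Let $\Sigma$ be the set of all identities of $F(k,B)$ in at most $D$ variables, where $D$ is sufficiently large in terms of $k$ and $b$. By Birkhoff's theorem \cite{Bf}, $\Sigma$ is equivalent to a finite set. It implies (S1)--(S3), so it remains to derive the anchored moves.

Fix $\w p,\w q$ and the content $A$ of the replaced subword in such a move. For $\w u,\w v\in A^*$, write $\w u\simeq\w v$ if $\Sigma$ implies $\w ps\w ut\w q\approx\w ps\w vt\w q$, where $s,t$ are new. By Lemma \ref{square}, $Q=A^*/{\simeq}$ is a band. We prove by induction on $|\con(\w f)|$ that $\w f=_B\w f'$ implies $\w f\simeq\w f'$ for $\w f,\w f'\in A^*$. We may assume that $\w f=\Theta(\w g)$ and $\w f'=\Theta(\w g')$ as above, that $\w f$ is nonempty, and that the variables of $\w g$ are new.

Let $x$ be the last variable of $\ini(\w f)=\ini(\w f')$. If $\Theta(z)$ contains $x$, replace $z$ by $z'xz''$ in $\w g$ and $\w g'$. Send $z'$ and $z''$ to the parts of $\Theta(z)$ before and after its first $x$, and put $\Theta(x)=x$. Now $\w g=_B\w g'$ involves at most $2b+1$ variables. Let $\w h,\w h'$ be the prefixes of $\w g,\w g'$ preceding the first $x$. They have the same content. Their images $\w r,\w r'$ are the prefixes of $\w f,\w f'$ preceding the first $x$, and both have content $\con(\w f)\setminus\{x\}$.

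Restricting $\w g=_B\w g'$ to $\con(\w hx)$ shows that $\w hx$ and $\w h'x$ are $\mathcal R$-related modulo $=_B$. Thus $\w hx\w h'x=_B\w h'x$. Deleting $x$ and applying $\Theta$ gives $\w{rr'}=_B\w r'$, so $\w{rr'}\simeq\w r'$ by induction.

Let $\w c$ be the product of the variables of $\w h$. Then
\[\w ps\,\w c^k\w h\cdot\w hx\w h'x\cdot(\w cx)^k\,t\w q\ \longrightarrow\ \w ps\,\w c^k\w h\cdot\w h'x\cdot(\w cx)^k\,t\w q\]
is a simple move. Of $\w p$ and $\w q$ it uses only $k$ occurrences of $x$ in $\w p$. So it is an instance of a simple move in a number of variables bounded in terms of $k$ and $b$, and it follows from $\Sigma$. Apply $\Theta$ to the variables of $\w h$ and multiply the resulting relation in $Q$ by $\w r$ on the left and by $\w r'x$ on the right. Since $Q$ is a band, we get
\[\w rx\,\w r'x\simeq\w{rr'}x\simeq\w r'x.\]
By symmetry $\w r'x\,\w rx\simeq\w rx$. In a band, a word is $\mathcal R$-related to each of its prefixes of full content. Hence $\w f$ and $\w f'$ are $\mathcal R$-related in $Q$. Dually, they are $\mathcal L$-related. Therefore $\w f\simeq\w f'$.
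\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $M$ satisfy \eqref{e1}--\eqref{e4}. Put $k=4|M|+2$ and let $B$ be the direct product of all band monoids with at most $\max(3,|M|)$ elements, one of each isomorphism type. The three-element factors ensure that the identities of $B$ preserve $\ini$ and $\fin$.

In $M$ we have $a^j=a^\omega$ for all $j\ge|M|$. So \eqref{e1} gives (S1), and $M\in\mathbf{DS}$ by the first paragraph of the proof of Lemma \ref{square}. Fact \ref{DS}(ii) and \eqref{e2} give (S2).

In (S3), one of $\w p(x,y)$ and $\w q(x,y)$ has height at least $2|M|$. In the first case, Fact \ref{DS}(ii) shows that under any evaluation $(xy)^\omega$ is a factor of the value of $\w p$ and $x^\omega$ is a factor of the value of $\w q$. So (S3) follows from \eqref{e3}. In the second case it follows from \eqref{e4}.

Consider an anchored move $\w{pfq}\to\w{pf'q}$ with $A=\con(\w f)$, and an evaluation $\phi$ in $M$. Identify elements $a,a'$ of the submonoid $\phi(A^*)$ if
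\[\phi(\w p)\,sat\,\phi(\w q)=\phi(\w p)\,sa't\,\phi(\w q)\quad\text{for all }s,t\in M.\]
By Lemma \ref{square}, the quotient is a band monoid. It has at most $|M|$ elements, so it satisfies $\w f\approx\w f'$. Thus $M$ satisfies all anchored moves.

By Corollary \ref{anchored}, $M\in\var F(k,B)$. Hence $M$ embeds in the finite aperiodic monoid $M\times F(k,B)$, which is FB by Lemma \ref{FB}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} J. Almeida, {\em Finite Semigroups and Universal Algebra}, World Scientific, 1994.
\bibitem{Bf} G. Birkhoff, On the structure of abstract algebras, Proc. Cambridge Philos. Soc. 31 (1935), 433--454.
\bibitem{Bi} A. P. Biryukov, Varieties of idempotent semigroups, Algebra i Logika 9 (1970), 255--273.
\bibitem{E} C. C. Edmunds, On certain finitely based varieties of semigroups, Semigroup Forum 15 (1977), 21--39.
\bibitem{Fe} C. F. Fennemore, All varieties of bands I, II, Math. Nachr. 48 (1971), 237--262.
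\bibitem{Ge} J. A. Gerhard, The lattice of equational classes of idempotent semigroups, J. Algebra 15 (1970), 195--224.
\bibitem{GSV} S. V. Gusev, O. B. Sapir and M. V. Volkov, Strongly nonfinitely based monoids, arXiv:2301.12426.
\bibitem{HLV} X. Hu, Y. Luo and M. V. Volkov, Laws for triangular matrices, arXiv:2608.28657.
\bibitem{P} P. Perkins, Bases for equational theories of semigroups, J. Algebra 11 (1969), 298--314.
\bibitem{MS} M. V. Sapir, Problems of Burnside type and the finite basis property in varieties of semigroups, Math. USSR-Izv. 30 (1988), 295--314.
\bibitem{OS} O. B. Sapir, Lee monoids are non-finitely based while the sets of their isoterms are finitely based, arXiv:1610.09721.
\bibitem{SV} O. B. Sapir and M. V. Volkov, Catalan monoids inherently nonfinitely based relative to finite $\mathcal R$-trivial semigroups, arXiv:2211.12952.
\bibitem{MV} M. V. Volkov, The finite basis problem for finite semigroups, Sci. Math. Jpn. 53 (2001), 171--199.
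\end{thebibliography}

\end{document}
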